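\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\diag}{diag}
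\DeclareMathOperator{\adj}{adj}

\title{Corrections to Page's law for local Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for every finite-range spin Hamiltonian $H_0$, the entanglement entropy of a random state in a narrow energy window falls short of Page's value by an explicit universal constant. This settles a conjecture of Huang: it is true for windows of diverging width, and it can fail at every fixed width. Under a non-recurrence condition, we obtain the same formula for all bulk eigenvectors of $H_0+\lambda W$, where $W$ is a GUE matrix. In weakly diluted systems $\lambda$ may be exponentially small. The proof combines an operator-valued local limit theorem with an exact description of the eigenvectors of the deformed GUE.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Highly excited eigenstates of a chaotic many-body system are expected to be about as entangled as their energy permits \cite{Deutsch10,GG}. In the middle of the spectrum, the natural benchmark is a uniformly random vector. Split $n$ qubits into two parts $A$ and $B$ with $|A|\approx fn$, $0<f\le1/2$, and define the \emph{entropy deficit} of a unit vector $\psi$ by
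\begin{equation}\label{eq:deficit}
\cD(\psi):=|A|\ln2+\Tr\rho\ln\rho,\qquad \rho:=\Tr_B\psi\psi^* .
\end{equation}
By \emph{Page's law} \cite{Page}, the deficit of a uniformly random vector tends to $0$ if $f<1/2$, and to $1/2$ if $|A|=|B|$.

Numerically, eigenstates of local Hamiltonians have a slightly larger deficit \cite{HMK,KSVR,RJK}. The proposed reason is that fixing the total energy narrows the distribution of the energy in $A$. Huang conjectured that, for chaotic local Hamiltonians, the deficit converges to
\begin{equation}\label{eq:mid}
\frac{\delta_{f,1/2}-f-\ln(1-f)}{2}
\end{equation}
for mid-spectrum eigenstates \cite{H21}, and that its average over all eigenstates converges to
\begin{equation}\label{eq:avg}
-\frac{\ln(1-f)}{2}+\frac{2}{\pi}\,\delta_{f,1/2},
\end{equation}
see \cite[Conjecture~1]{H19}. The word ``chaotic'' is left undefined in these statements. Huang later gave a precise version \cite[Conjecture~1]{H22}: for \emph{every} local spin chain, \eqref{eq:mid} should be the limiting deficit of a random state in any mid-spectrum energy window of width $o(\sqrt n)$.

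The constants were computed for $H_0=\sum_jZ_j$, using random vectors in its degenerate eigenspaces \cite{H19,H21}. The same computation applies to other on-site conserved charges \cite{VR,BD,BDM}. It relies on an exact decomposition of the reduced state into Wishart blocks, which is lost once $A$ and $B$ interact or the spectrum is no longer a lattice. For general chains, the rigorous results known to us bound the averaged deficit from below by a positive constant that is not sharp \cite[Theorem~2]{H19}, \cite{H22}.

In this paper we treat arbitrary finite-range Hamiltonians $H_0$ in any dimension. Besides random states in a window, we study the true eigenvectors of
\begin{equation}\label{eq:H}
H_\lambda:=H_0+\lambda W ,
\end{equation}
where $W$ is a GUE matrix of norm about two. This way of modelling chaos goes back to Deutsch \cite{Deutsch91}. For eigenvectors of such deformed matrices, one knows the Gaussianity of finitely many coordinates \cite{Benigni,MV} and the concentration of quadratic forms \cite{CEH}. The entropy, however, is a nonlinear function of all $2^n$ coordinates, and we need it to precision $o(1)$. We therefore compare the law of the entire eigenvector with a Gaussian law.

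\subsection{Description of the main results}
Measure the energy $x$ in units of the standard deviation of the spectrum of $H_0$, and set
\begin{equation}\label{eq:Df}
\begin{split}
D^0_f(x)&:=-\frac{\ln(1-f)}2+\frac f2(x^2-1),\\
D_f(x)&:=D_f^0(x)+\delta_{f,1/2}\Big(\frac{|x|}{\sqrt{2\pi}}+\frac12\ee^{x^2/2}\erfc\frac{|x|}{\sqrt2}\Big).
\end{split}
\end{equation}
The function $D_f$ was found in \cite[Appendix~B]{H19} for $\sum_jZ_j$. Its value at zero is \eqref{eq:mid}, and its standard Gaussian average is \eqref{eq:avg}. We show the following.
\begin{itemize}
\item[Thm.~\ref{thm:window}:] A random state in a window of half-width $1\ll\Delta\ll\sqrt n$ has deficit $D_f(x)+o(1)$. For each fixed $\Delta$ there is a counterexample. This settles \cite[Conjecture~1]{H22}.
\item[Thm.~\ref{thm:bound}:] The eigenstates of every $H_0$ have mean deficit at least $D_f^0(x)-o(1)$ in such a window. For $f<1/2$ this gives one of the two inequalities in \eqref{eq:mid} and \eqref{eq:avg}, with no chaos assumption.
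\item[Thm.~\ref{thm:eigen}:] All bulk eigenvectors of $H_\lambda$ have deficit $D_f(x)+o(1)$, and \eqref{eq:avg} holds, provided that $H_0$ has no recurrences up to an explicit time.
\end{itemize}
We do not prove equality in \eqref{eq:mid} or \eqref{eq:avg} for the eigenstates of a chaotic Hamiltonian at $\lambda=0$. That problem remains open.

\subsection{Outline of the paper}
Section~\ref{sec:main} contains the assumptions, the theorems and three classes of examples. The proofs are in Section~\ref{sec:proofs}. Two estimates on local Hamiltonians and some facts on Gaussian vectors are collected in Appendix~\ref{app}.

\subsection{Notation}
We set $N=2^n$, $N_A=2^{|A|}$ and $N_B=2^{|B|}$. The third Pauli matrix at site $j$ is $Z_j$. We write $\tau$ for the normalized trace and $\tau_X$ for the normalized partial trace \emph{over} the sites in $X$. Besides the operator norm $\|Y\|$, we use $\|Y\|_p:=\tau(|Y|^p)^{1/p}$. The centered Gaussian density of variance $v$ is $\varphi_v$, and $\varphi:=\varphi_1$.

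Limits refer to $n\to\infty$, and $u\ll v$ means $u/v\to0$. The constants $c,C>0$, and those implicit in $\lesssim$ and $\cO$, depend only on the parameters of Assumption~\ref{ass}, unless stated otherwise. For two sequences of matrices, $Y\simeq Y'$ means that both are bounded in operator norm and that $\|Y-Y'\|_2\to0$. One may equivalently use $\|\cdot\|_1$ here. This relation respects sums and products.

\section{Main results}\label{sec:main}

\subsection{Assumptions}
The qubits sit on a set $\Lambda=A\sqcup B\subset\Z^d$ of $n$ sites. Given a range $r$, let $A^\circ$ consist of the sites of $A$ at distance greater than $r$ from $B$, and define $B^\circ$ likewise.

\begin{assumption}[Hamiltonian and bipartition]\label{ass}
Fix $d,r\ge1$, $b>0$ and $f\in(0,1/2]$.
\begin{itemize}
\item[(i)] We have $H_0=\sum_Pa_PP$, where $P$ runs over the non-identity Pauli strings with support of diameter at most $r$, and $a_P\in[-1,1]$. Moreover, $\sigma^2:=\tau(H_0^2)\ge bn$.
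\item[(ii)] We have $|A|/n\to f$ and $|\Lambda\setminus(A^\circ\cup B^\circ)|\ll n$. If $f=1/2$, then $|A|=|B|$.
\item[(iii)] Write $H_0=H_A+H_B+H_\partial$, where $H_A$ and $H_B$ collect the terms supported in $A$ and in $B$. Then $\tau(H_A^2)/\sigma^2\to f$.
\end{itemize}
\end{assumption}

The coefficients may depend on $n$. Condition (iii) is the homogeneity hypothesis of \cite[Conjecture~1]{H22}. Periodic boundary conditions are included, since a torus can be folded into a box at the price of doubling the range.

\subsection{Random states in an energy window}
Let $J=[E-\Delta,E+\Delta]$, and let $\psi_J$ be uniformly distributed on the unit sphere of the range of $\mathbf 1_J(H_0)$.

\begin{theorem}[Microcanonical Page law]\label{thm:window}\leavevmode
\begin{itemize}
\item[(a)] \emph{[Diverging width]} Under Assumption~\ref{ass}, let $E/\sigma\to x\in\R$ and $1\ll\Delta\ll\sqrt n$. Then
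\[
\E\,\big|\cD(\psi_J)-D_f(x)\big|\to0 .
\]
\item[(b)] \emph{[Fixed width]} Fix $\Delta>0$ and $f<1/2$. For even $n$, let
\begin{equation}\label{eq:counter}
H_0=\tfrac12Z_1+Z_2+\dots+Z_n,\qquad A=\{1,\dots,\lfloor fn\rfloor\},\qquad E=\tfrac12 .
\end{equation}
Then Assumption~\ref{ass} holds, but $\liminf\E\,\cD(\psi_J)>D_f(0)$.
\end{itemize}
\end{theorem}

\subsection{Eigenstates}
Our second result applies to chaotic, integrable and localized systems alike.

\begin{theorem}[Universal bound on eigenstate entanglement]\label{thm:bound}
Under Assumption~\ref{ass}, let $(\psi_i)$ be any orthonormal eigenbasis of $H_0$, with eigenvalues $E_i$. For $J$ as in Theorem~\ref{thm:window}(a),
\[
\liminf\frac{\sum_{E_i\in J}\cD(\psi_i)}{\#\{i:E_i\in J\}}\ge D^0_f(x),
\qquad\text{and}\qquad
\liminf\frac1N\sum_{i=1}^N\cD(\psi_i)\ge-\frac{\ln(1-f)}2 .
\]
\end{theorem}

For $f<1/2$ the constants cannot be improved, as the example $\sum_jZ_j$ of \cite{H19} shows. To obtain equality for $H_\lambda$, we must exclude that $\ee^{\ii tH_0}$ returns close to a multiple of the identity on $A^\circ$ or $B^\circ$. Let $t_0=t_0(d,r,b,f)>0$ be the small constant from Lemma~\ref{lem:short}.

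\begin{definition}[Non-recurrence]\label{def:NR}
We call $H_0$ \emph{non-recurrent up to time} $T=T(n)\ge t_0$ if
\begin{equation}\label{eq:NR}
\int_{t_0}^T\big\|\tau_X\ee^{\ii tH_0}\big\|\,\rd t\le n^{-4}\qquad\text{for } X\in\{A^\circ,B^\circ\}.
\end{equation}
\end{definition}

Every $H_0$ is non-recurrent up to time $t_0$. In the next theorem, $W$ is an $N\times N$ Hermitian matrix with density proportional to $\exp(-N\Tr W^2/2)$.

\begin{theorem}[Eigenstate Page law]\label{thm:eigen}
Let Assumption~\ref{ass} hold, let $H_0$ be non-recurrent up to time $T$, and let $2^{-n/5}\le\lambda\ll\sqrt n$. Denote the eigenvalues and unit eigenvectors of $H_\lambda$ by $E_i$ and $\psi_i$.
\begin{itemize}
\item[(a)] \emph{[Individual eigenstates]} If $\lambda^2T\gg\sqrt n$, then for every fixed $L$,
\[
\max_{i:\,|E_i|\le L\sigma}\big|\cD(\psi_i)-D_f(E_i/\sigma)\big|\to0\qquad\text{in probability.}
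\]
\item[(b)] \emph{[Average over the spectrum]} If $\lambda^2T\gg n^2$, then $N^{-1}\sum_i\cD(\psi_i)$ converges in probability to \eqref{eq:avg}.
\end{itemize}
\end{theorem}

\begin{remark}
We add two comments.
\begin{itemize}
\item[(i)] The time $\sqrt n/\lambda^2$ in part (a) is the lifetime of an eigenstate of $H_0$ given by Fermi's golden rule. Some condition like \eqref{eq:NR} is needed. Indeed, for \eqref{eq:counter} and $\lambda\to0$, every eigenvector of $H_\lambda$ is close to an eigenspace of $Z_1$. Its deficit is then at least $\ln2-o(1)>D_f(0)$.
\item[(ii)] The term $|x|/\sqrt{2\pi}$ in \eqref{eq:Df} is the onset of the square-root correction at equal bipartition predicted in \cite{VR,MS}.
\end{itemize}
\end{remark}

\subsection{Examples}
Take any non-zero translation-invariant interaction as in Assumption~\ref{ass}(i), restricted to a growing cube $\Lambda$. Let $A$ be a sub-box with $|A|/n\to f$, and with $|A|=n/2$ if $f=1/2$. To make a site $j$ an \emph{impurity}, delete all terms acting on $j$ and add a field $h_jZ_j$. The $h_j$ are independent and uniform on $[-h,h]$, for a fixed $h\in(0,1]$, and are independent of $W$.

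\begin{corollary}\label{cor:examples}
Let $2^{-n/5}\le\lambda\ll\sqrt n$. The following holds with constants $C,c>0$ that may also depend on $h$ and $p$.
\begin{itemize}
\item[(i)] \emph{[Clean systems]} Without impurities, the conclusion of Theorem~\ref{thm:eigen}(a) holds for $\lambda\gg n^{1/4}$.
\item[(ii)] \emph{[Few impurities]} Both conclusions hold if there are $o(n)$ impurities, with at least $C\ln(n/\lambda)$ in each of $A^\circ$ and $B^\circ$.
\item[(iii)] \emph{[Weak dilution]} Both conclusions hold for $\lambda\ge\ee^{-cn}$ if each site is independently an impurity with a fixed probability $p\in(0,1)$.
\end{itemize}
\end{corollary}

Thus every such Hamiltonian obeys \eqref{eq:mid} and \eqref{eq:avg} after one adds impurities at an arbitrarily small density and a perturbation of exponentially small norm.

\section{Proofs}\label{sec:proofs}

We rescale by setting $K=H_0/\sigma$, and similarly $K_A,K_B,K_\partial$. We also set $\varepsilon=\lambda/\sigma\to0$. Note that $bn\le\sigma^2\lesssim n$, that $\|K_\partial\|_2\to0$, and that $K_\partial$ acts trivially on $A^\circ\cup B^\circ$.

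A \emph{density} is a matrix $\varrho\ge0$ with $\tau(\varrho)=1$. Its marginals are $\varrho_A:=\tau_B\varrho$ and $\varrho_B:=\tau_A\varrho$.

\begin{definition}[Shell]\label{def:shell}
A sequence of densities is a \emph{shell at} $x\in\R$ if
\begin{itemize}
\item[(i)] $\|\varrho\|\le2^{0.41n}$ and $\tau(\varrho(K-x)^2)\to0$;
\item[(ii)] $\|\tau_{A^\circ}\varrho\|$ and $\|\tau_{B^\circ}\varrho\|$ are bounded uniformly in $n$;
\item[(iii)] $\varrho_A\simeq\varphi_{1-f}(x-K_A)/\varphi(x)$ and $\varrho_B\simeq\varphi_f(x-K_B)/\varphi(x)$.
\end{itemize}
\end{definition}

The argument has three steps.
\begin{itemize}
\item[(i)] In Section~\ref{sec:step1} we show that spectral windows and Lorentzian functions of $K$ are shells.
\item[(ii)] In Section~\ref{sec:step2} we compute the deficit of a Gaussian vector whose covariance is given by a shell.
\item[(iii)] In Section~\ref{sec:step3} we show that very unlikely events for such a vector are also unlikely for the eigenvectors of $H_\lambda$.
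\end{itemize}
The results of Section~\ref{sec:main} are then deduced in Sections~\ref{sec:pfwindow} and~\ref{sec:pfeigen}.

\subsection{Step (i): Local limit theorem}\label{sec:step1}

\begin{proposition}[Windows and Lorentzians]\label{prop:shell}\leavevmode
\begin{itemize}
\item[(a)] For $J$ as in Theorem~\ref{thm:window}(a), with or without its endpoints, $\mathbf 1_J(H_0)/\tau(\mathbf 1_J(H_0))$ is a shell at $x$.
\item[(b)] In the setting of Theorem~\ref{thm:eigen}, let $1\le L(n)\le\sqrt{3\ln n}$ satisfy $\varepsilon^2\varphi(L)\sigma T\to\infty$. For large $n$ and all $|x|\le L$, there is a unique $\gamma=\gamma(x)>0$ such that
\begin{equation}\label{eq:lorentz}
\varrho^x:=\frac{\varepsilon^2}{(K-x)^2+\gamma^2}
\end{equation}
is a density. Uniformly in $|x|\le L$,
\begin{equation}\label{eq:lorbounds}
\|\varrho^x\|\le2^{0.41n},\qquad \|\tau_{A^\circ}\varrho^x\|+\|\tau_{B^\circ}\varrho^x\|\lesssim1/\varphi(x).
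\end{equation}
If $|x_n|\le L$ and $x_n\to x\in\R$, then $\varrho^{x_n}$ is a shell at $x$.
\end{itemize}
\end{proposition}

The condition $\tau(\varrho^x)=1$ is the imaginary part of the Dyson equation of $K+\varepsilon W$, in Biane's parametrization \cite{Biane}. For a regular density of states, its solution takes the golden rule value and \eqref{eq:lorentz} acts as a microcanonical state; see \cite[Lemma~A.1 and Section~2.4]{EHRR}. Here we need this fact far into the tails of the spectrum, and also for partial traces.

Put $S=\sigma T$, with $T=t_0$ in part (a). Lemma~\ref{lem:short} and \eqref{eq:NR} give
\begin{equation}\label{eq:tail}
\int_{R\le|s|\le S}\big\|\tau_X\ee^{\ii sK}\big\|\,\rd s\lesssim\ee^{-cR^2}+n^{-3},\qquad R\ge0,\quad X\in\{A^\circ,B^\circ\}.
\end{equation}
Normalized partial traces are contractions, so the same bound holds for $\tau_A$, $\tau_B$ and $\tau$. We use the convention $\widehat F(s)=\int F(y)\ee^{-\ii sy}\rd y$.

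\begin{lemma}[Band-limited functions]\label{lem:LLT}
Let $F=F_n$ be continuous, with $\int|F|\le2$ and $\widehat F$ supported in $[-S,S]$. Then $\|\tau_XF(K-x)\|\lesssim1$ for $X\in\{A^\circ,B^\circ\}$, uniformly in $x$. If moreover $\widehat F\to1$ pointwise and $x_n\to x$, then $\tau(F(K-x_n))\to\varphi(x)$ and
\[
\tau_BF(K-x_n)\simeq\varphi_{1-f}(x-K_A),\qquad \tau_AF(K-x_n)\simeq\varphi_f(x-K_B).
\]
\end{lemma}

\begin{proof}
We have $|\widehat F|\le2$ and
\begin{equation}\label{eq:fourier}
F(K-x)=\frac1{2\pi}\int_{-S}^S\widehat F(s)\,\ee^{-\ii sx}\ee^{\ii sK}\,\rd s .
\end{equation}
The norm bound is thus \eqref{eq:tail} with $R=0$. For fixed $s$, Duhamel's formula gives
$\|\ee^{\ii sK}-\ee^{\ii sK_A}\ee^{\ii sK_B}\|_2\le|s|\|K_\partial\|_2\to0$.
Hence $\tau_B\ee^{\ii sK}\simeq\ee^{\ii sK_A-(1-f)s^2/2}$ by Lemma~\ref{lem:cumulant}. Apply $\tau_B$ to \eqref{eq:fourier}, use dominated convergence on $|s|\le R$ and \eqref{eq:tail} on the rest, and let $R\to\infty$. This proves the claim for $\tau_B$. The other two claims follow in the same way.
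\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:shell}]
(a) Let $w=\Delta/\sigma$, $x_n=E/\sigma$ and $F_0=(2w)^{-1}\mathbf 1_{[-w,w]}$. Selberg's construction \cite{Vaaler} provides continuous functions $F^-\le F_0\le F^+$ whose Fourier transforms are supported in $[-S,S]$, and for which
\[
\int|F^\pm-F_0|=\frac{\pi}{wS}=\frac{\pi}{\Delta t_0}\to0 .
\]
By continuity, the inequalities persist if endpoints are removed. Lemma~\ref{lem:LLT} applies to $F^\pm$, which bounds $\|\tau_XF_0(K-x_n)\|$. Furthermore,
\[
0\le\tau_B(F^+-F_0)(K-x_n)\le\tau_B(F^+-F^-)(K-x_n),
\]
and the normalized trace of the right side tends to zero. The same holds with $\tau_A$. So all conclusions of Lemma~\ref{lem:LLT} hold for $F_0$, which gives Definition~\ref{def:shell}(ii) and (iii). For (i), note that $\|\varrho\|=\cO(1/(w\varphi(x)))$, that $1/w\ll\sqrt n$, and that $|K-x|\le w+|x_n-x|\to0$ on the range of $\varrho$.

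(b) Let $p_\gamma(y)=\pi^{-1}\gamma/(y^2+\gamma^2)$. Consider $|x|\le L$ and $\varepsilon^2\varphi(x)\le\gamma\le4\varepsilon^2\varphi(x)$. Then $\gamma\to0$ and $\gamma S\to\infty$ uniformly. Since $\widehat{p_\gamma}(s)=\ee^{-\gamma|s|}$, the function
\begin{equation}\label{eq:F}
F(y):=p_\gamma(y)\Big(1-\frac{\cos Sy}{\cosh\gamma S}\Big)
\quad\text{has}\quad
\widehat F(s)=\frac{\sinh\gamma(S-|s|)}{\cosh\gamma S}\,\mathbf 1_{|s|\le S}.
\end{equation}
In particular, $F=(1+o(1))p_\gamma$ uniformly on $\R$, and $\widehat F(s)=\tanh\gamma S+\cO(\gamma|s|)$.

Take the trace of \eqref{eq:fourier}. By \eqref{eq:tail}, the region $|s|>\ln n$ contributes $\cO(n^{-3})$. For complex $|s|\le2\ln n$, Lemma~\ref{lem:cumulant} gives $\tau(\ee^{\ii sK})=(1+o(1))\ee^{-s^2/2}$. Therefore
\[
\tau(F(K-x))=\frac{\tanh\gamma S}{2\pi}\int_{-\ln n}^{\ln n}\ee^{-\ii sx}\tau(\ee^{\ii sK})\,\rd s+\cO(\gamma+n^{-3}).
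\]
Shift the segment of integration by $-\ii x$. The vertical sides contribute $\cO(n^{-3})$, and at the point $s-\ii x$ the integrand equals $(1+o(1))\ee^{-(s^2+x^2)/2}$. Since $\gamma+n^{-3}\ll\varphi(x)$, we obtain
\[
\tau(p_\gamma(K-x))=(1+o(1))\varphi(x).
\]

The normalized trace of the right side of \eqref{eq:lorentz} equals $\pi\varepsilon^2\gamma^{-1}\tau(p_\gamma(K-x))$, and it is strictly decreasing in $\gamma>0$. At the two ends of our range of $\gamma$ it equals $\pi+o(1)$ and $\pi/4+o(1)$. Hence $\gamma(x)$ exists, is unique, and
\[
\gamma(x)=(1+o(1))\pi\varepsilon^2\varphi(x),\qquad \varrho^x=(1+o(1))\frac{F(K-x)}{\varphi(x)},
\]
where the second relation is a two-sided operator inequality. Lemma~\ref{lem:LLT} now gives the second bound in \eqref{eq:lorbounds} and Definition~\ref{def:shell}(ii) and (iii). Finally, $\tau(\varrho^x(K-x)^2)\le\varepsilon^2$, and $\|\varrho^x\|\le\varepsilon^2/\gamma^2\lesssim n^4\lambda^{-2}\le n^42^{2n/5}$.
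\end{proof}

\subsection{Step (ii): Entropy of a Gaussian vector}\label{sec:step2}
Given a density $\varrho$, let $\zeta\in\C^N$ be a standard complex Gaussian vector, and define
\begin{equation}\label{eq:g}
g:=(\varrho/N)^{1/2}\zeta,\qquad \widehat g:=g/\|g\|,\qquad Q:=N_A\Tr_Bgg^*,\qquad\kappa:=\|\varrho\|/N .
\end{equation}

\begin{proposition}[Gaussian Page law]\label{prop:gauss}
If $\varrho$ is a shell at $x$, then $\E\,\cD(\widehat g)\to D_f(x)$.
\end{proposition}

Set $a(u):=\varphi_{1-f}(x-u)/\varphi(x)$. For matrices $Y$ on $B$ and $Y'$ on $A$, define the positive maps $\Phi_A(Y):=\tau_B(\varrho Y)$ and $\Phi_B(Y'):=\tau_A(\varrho Y')$. The following lemma expresses energy conservation across the cut. It is proved at the end of this subsection.

\begin{lemma}\label{lem:transfer}
Let $\varrho$ be a shell at $x$, and let $y:\R\to\R$ be bounded and Lipschitz. If $Y\simeq y(K_B)$, then $\Phi_A(Y)\simeq a(K_A)\,y(x-K_A)$. For $f=1/2$, the same holds with $A$ and $B$ exchanged.
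\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:gauss}]
We have $\tau(Q\ln Q)=\|g\|^2\cD(\widehat g)+\|g\|^2\ln\|g\|^2$ and $0\le\cD\le n$. By Lemma~\ref{lem:gauss}(a),
\[
\E\,\cD(\widehat g)=\E\,\tau(Q\ln Q)+\cO(n\sqrt\kappa).
\]
By Lemma~\ref{lem:gauss}(c), $\E\,\tau(Q^2)$ is bounded. It thus suffices to find the weak limit of the mean spectral distribution of $Q$, and to integrate $t\ln t$ against it. The spectral distribution of $K_A$ converges to $\varphi_f$ by Lemma~\ref{lem:cumulant}. Also, $\varphi_fa$ is the Gaussian density with mean $fx$ and variance $f(1-f)$, so that
\begin{equation}\label{eq:alna}
\int\varphi_f(u)\,a(u)\ln a(u)\,\rd u=D^0_f(x).
\end{equation}

\emph{The case $f<1/2$.} Here $N_A/N_B\to0$. Lemma~\ref{lem:gauss}(c) and Definition~\ref{def:shell}(iii) give $\E\|Q-a(K_A)\|_2^2\to0$. The limiting distribution is that of $a(u)$ with $u$ distributed according to $\varphi_f$, and \eqref{eq:alna} finishes the proof.

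\emph{The case $|A|=|B|$.} Arrange $\sqrt{N_A}\,g$ as an $N_A\times N_A$ matrix $G$. Then $Q=GG^*$. Set
\[
X=\begin{pmatrix}0&G\\G^*&0\end{pmatrix},\qquad\mathcal S[Y]:=\E\,XYX,
\]
so that $\tau(X^{2p})=\tau(Q^p)$. A computation of matrix entries shows that
\begin{equation}\label{eq:selfenergy}
\mathcal S[\diag(Y_1,Y_2^{\mathsf T})]=\diag\big(\Phi_A(Y_2),\Phi_B(Y_1)^{\mathsf T}\big).
\end{equation}
The sum over non-crossing pairings in the Wick expansion of $\E X^{2p}$ is the matrix $M_p$ given by the Dyson recursion
\[
M_0=1,\qquad M_p=\sum_{j=0}^{p-1}\mathcal S[M_j]\,M_{p-1-j}.
\]
By \cite[Theorem~2.7]{BBvH}, every centered self-adjoint Gaussian matrix $X$ satisfies
\[
\big|(\E\,\tau(X^{2p}))^{1/2p}-\tau(M_p)^{1/2p}\big|\le2p^{3/4}\big(v^2\,\|\E X^2\|\big)^{1/4},\qquad v^2:=\sup_{\Tr|Y|^2\le1}\E|\Tr XY|^2 .
\]
In our case $\|\E X^2\|=\max(\|\varrho_A\|,\|\varrho_B\|)$ is bounded, and $v^2\le N_A\kappa\le2^{-0.09n}$. The error therefore vanishes for each fixed $p$.

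By \eqref{eq:selfenergy}, Lemma~\ref{lem:transfer} and induction, $M_p\simeq\diag(m_p(K_A),m_p(K_B)^{\mathsf T})$, where the bounded Lipschitz functions $m_p$ are given by
\[
m_0=1,\qquad m_p(u)=a(u)\sum_{j=0}^{p-1}m_j(x-u)\,m_{p-1-j}(u).
\]
Hence $\E\,\tau(Q^p)\to\int\varphi_{1/2}\,m_p$.

Fix $u$, and put $\theta=a(x-u)/a(u)=\ee^{x(x-2u)}$. The series $U=\sum_pm_p(u)z^p$ and $V=\sum_pm_p(x-u)z^p$ obey $U=1+za(u)UV$ and $V=1+z\theta a(u)UV$. Eliminating $V$ gives
\[
U=1+za(u)\,U\,(1-\theta+\theta U).
\]
This is the equation of the Marchenko--Pastur law with mean one and ratio $\theta$, dilated by $a(u)$. These laws are supported in $[0,4\sup a]$. So the mean spectral distribution of $Q$ converges to their mixture over $u$ with weight $\varphi_{1/2}$.

The Marchenko--Pastur integral of $t\ln t$ equals $(\ln\theta)_++\frac12\ee^{-|\ln\theta|}$; see \cite{Page}. The limiting deficit is therefore
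\[
\int\varphi_{1/2}(u)\,a(u)\Big(\ln a(u)+(\ln\theta)_++\tfrac12\ee^{-|\ln\theta|}\Big)\rd u .
\]
Under the density $\varphi_{1/2}\,a$, the variable $\eta=x-2u$ is standard normal, and $\ln\theta=x\eta$. Since $\E(x\eta)_+=|x|/\sqrt{2\pi}$ and $\E\,\ee^{-|x\eta|}=\ee^{x^2/2}\erfc(|x|/\sqrt2)$, the integral equals $D_f(x)$ by \eqref{eq:alna}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:transfer}]
Positivity gives $\|\Phi_A(Y)\|\le2\|\varrho_A\|\|Y\|$, so it suffices to prove convergence in $\|\cdot\|_1$. Consider the seminorm $\|R\|_\varrho:=\tau(\varrho R^*R)^{1/2}$, and take $R=Y-y(x-K_A)$. For any $Y'$ on $A$ with $\|Y'\|\le1$, the Cauchy--Schwarz inequality gives
\[
\big|\tau\big(Y'[\Phi_A(Y)-y(x-K_A)\varrho_A]\big)\big|=|\tau(\varrho Y'R)|\le\|R\|_\varrho .
\]
As $\varrho_A\simeq a(K_A)$, it remains to show that $\|R\|_\varrho\to0$. The matrices $K_A$ and $K_B$ commute, and $K_A+K_B=K-K_\partial$. Hence
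\[
\|R\|_\varrho\le\|Y-y(K_B)\|_\varrho+\mathrm{Lip}(y)\big(\|K-x\|_\varrho+\|K_\partial\|_\varrho\big).
\]
The first seminorm on the right is at most $\|\varrho_B\|^{1/2}\|Y-y(K_B)\|_2\to0$. The second vanishes by Definition~\ref{def:shell}(i). Since $K_\partial$ acts trivially on $B^\circ$, the third is at most $\|\tau_{B^\circ}\varrho\|^{1/2}\|K_\partial\|_2\to0$.
\end{proof}

\subsection{Step (iii): The law of an eigenvector}\label{sec:step3}
In this subsection $K$ may be any Hermitian matrix. Let $(e,\psi)$ be a uniformly chosen eigenpair of $K+\varepsilon W$, with a uniform phase for $\psi$. Let $\xi$ be an independent real standard normal variable, and define
\begin{equation}\label{eq:x}
x:=\frac{e+\langle\psi,K\psi\rangle}2+\frac{\varepsilon\,\xi}{2\sqrt N}.
\end{equation}
Conditioning on this auxiliary variable makes the exponent in the law of $\psi$ exactly quadratic.

\begin{proposition}[Gaussian comparison]\label{prop:law}
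There are universal constants $c,C>0$ with the following property. Suppose that, for a given value of $x$, the matrix $\varrho=\varrho^x$ in \eqref{eq:lorentz} is a density for some $\gamma>0$, and that $\|\varrho\|\le cN$. Then, for every Borel set $\cE$ of unit vectors,
\[
\PP(\psi\in\cE\mid e,x)\le C\ee^{C\|\varrho\|}\,\PP(\widehat g\in\cE)^{1/4}.
\]
\end{proposition}

\begin{proof}
The matrix $M=K+\varepsilon W$ has density proportional to $\exp(-N\Tr(M-K)^2/2\varepsilon^2)$. Write $M=e\,\psi\psi^*\oplus M'$, with $M'$ acting on $\psi^\perp$. By Weyl's integration formula in dimensions $N$ and $N-1$, Lebesgue measure on matrices with a marked eigenvalue is proportional to $\det(M'-e)^2\,\rd e\,\rd\psi\,\rd M'$. Let $k=\langle\psi,K\psi\rangle$, and let $K'$ be the compression of $K$ to $\psi^\perp$. Then
\[
\Tr(M-K)^2=(e-k)^2+2(\|K\psi\|^2-k^2)+\Tr(M'-K')^2 .
\]
The compression of any matrix $Y$ to $\psi^\perp$ has determinant $\langle\psi,\adj(Y)\psi\rangle$, where $\adj$ is the adjugate. So the integral over $M'$ is a constant multiple of $R_e(\psi)$, where
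\[
R_e(v):=\E\,\langle v,\adj(K+\varepsilon W-e)\,v\rangle^2,\qquad v\in\C^N .
\]
Here $e$ and $v$ are held fixed. Thus $R_e$ is a non-zero, non-negative homogeneous polynomial of degree four.

Next, multiply by the conditional density of $x$ and use the identity
\[
\tfrac12(e-k)^2+2\Big(x-\frac{e+k}2\Big)^2=(e-x)^2+(k-x)^2 .
\]
The joint density of $(e,x,\psi)$ is then proportional to
\begin{equation}\label{eq:joint}
R_e(\psi)\exp\Big(-\frac N{\varepsilon^2}\big[(e-x)^2+\|(K-x)\psi\|^2\big]\Big).
\end{equation}
Let $q(\psi):=\langle\psi,\varrho^{-1}\psi\rangle=\varepsilon^{-2}(\|(K-x)\psi\|^2+\gamma^2)$. Given $(e,x)$, the density of $\psi$ is proportional to $R_e\,\ee^{-Nq}$. In polar coordinates, the density of $\widehat g$ is proportional to $q^{-N}$. Hence
\begin{equation}\label{eq:ratio}
\PP(\psi\in\cE\mid e,x)=\frac{\E\big[R_e(g)\,\|g\|^{-4}\,\omega\,\mathbf 1(\widehat g\in\cE)\big]}{\E\big[R_e(g)\,\|g\|^{-4}\,\omega\big]},\qquad \omega:=\big(q\,\ee^{1-q}\big)^N\le1,
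\end{equation}
where $q=q(\widehat g)=\|\zeta\|^2/(N\|g\|^2)$. This comparison of $\ee^{-Nq}$ with $q^{-N}$ is used in \cite{KGM} to sample Bingham distributions.

By Gaussian hypercontractivity for polynomials of degree four \cite[Chapter~5]{Janson}, we have $(\E R_e(g)^2)^{1/2}\le C_0\,\E R_e(g)$ with a universal $C_0\ge1$. H\"older's inequality with exponents $(2,4,4)$ and Lemma~\ref{lem:gauss}(a) bound the numerator in \eqref{eq:ratio} by $C\,\E R_e(g)\,\PP(\widehat g\in\cE)^{1/4}$.

For the denominator, let $\Omega$ be the event that both $\|g\|^2$ and $\|\zeta\|^2/N$ lie within $3C_0\sqrt\kappa$ of one. Both have mean one and variance at most $\kappa$, so $\PP(\Omega^c)\le2/(9C_0^2)$. By the Cauchy--Schwarz inequality, $\E[R_e(g)\mathbf 1_\Omega]\ge\frac12\E R_e(g)$. For small $\kappa$, on $\Omega$ we have $\|g\|^{-4}\ge1/2$ and $|q-1|\le9C_0\sqrt\kappa\le1/2$, and therefore
\[
\omega\ge\ee^{-N(q-1)^2}\ge\ee^{-81C_0^2\|\varrho\|}.
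\]
The denominator is thus at least $\frac14\ee^{-81C_0^2\|\varrho\|}\,\E R_e(g)$.
\end{proof}

\subsection{Energy windows: Proofs of Theorems~\ref{thm:window} and~\ref{thm:bound}}\label{sec:pfwindow}
Let $\varrho=\mathbf 1_J(H_0)/\tau(\mathbf 1_J(H_0))$. Then $\psi_J$ has the law of $\widehat g$. Theorem~\ref{thm:window}(a) follows from Propositions~\ref{prop:shell}(a) and~\ref{prop:gauss}, Lemma~\ref{lem:gauss}(b) and the bound $0\le\cD\le n$.

By concavity of the entropy, any random unit vector $\psi$ with $\E\,\psi\psi^*=\varrho/N$ satisfies
\begin{equation}\label{eq:concave}
\E\,\cD(\psi)\ge\tau(\varrho_A\ln\varrho_A).
\end{equation}
For a shell at $x$, the right side tends to $D^0_f(x)$ by \eqref{eq:alna}. A uniformly chosen eigenvector with energy in $J$ thus gives the first claim of Theorem~\ref{thm:bound}.

For the second claim, partition $[-L\sigma,L\sigma]$ into windows of width comparable to $n^{1/4}$. The first claim holds along every sequence of these windows with convergent rescaled centers, and hence uniformly. The spectral distribution of $K$ converges to $\varphi$, and $\cD\ge0$. So the lower limit of $N^{-1}\sum_i\cD(\psi_i)$ is at least $\int_{-L}^LD^0_f\,\varphi$. Now let $L\to\infty$.

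It remains to prove Theorem~\ref{thm:window}(b). Here $\varrho$ is diagonal. The right side of \eqref{eq:concave} is the relative entropy of the microcanonical law of the spins in $A$ with respect to the uniform law. The window contains the $2\lfloor\Delta\rfloor+1$ levels $\frac12+k$ with integer $|k|\le\Delta$. Their multiplicities are asymptotically equal, and $Z_1=1$ exactly when $k$ is odd. So the probability of $Z_1=1$ tends to some $p\ne1/2$.

On each level, the hypergeometric variable $u=\sigma^{-1}\sum_{j\in A\setminus\{1\}}Z_j$ has limiting density $\varphi_{f(1-f)}$. Under the uniform law, it is independent of $Z_1$ and has limiting density $\varphi_f$. Relative entropy decreases on passing to the pair $(Z_1,u)$, and it is jointly lower semicontinuous under weak convergence. Therefore
\[
\liminf\E\,\cD(\psi_J)\ge\big[\ln2+p\ln p+(1-p)\ln(1-p)\big]+D^0_f(0)>D_f(0).\tag*{\qed}
\]

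\subsection{Eigenstates: Proofs of Theorem~\ref{thm:eigen} and Corollary~\ref{cor:examples}}\label{sec:pfeigen}
Let $e_i=E_i/\sigma$, and define $x_i$ from $(e_i,\psi_i)$ by \eqref{eq:x}, with the same $\xi$ for all $i$. With probability tending to one, $\|W\|\le3$ and $|\xi|\le\sqrt N$. On this event $|x_i-e_i|\le2\varepsilon$ for all $i$. By Weyl's inequality, the ordered $e_i$ also lie within $3\varepsilon$ of the ordered eigenvalues of $K$.

Let $L_*$ be any admissible value of $L$ in Proposition~\ref{prop:shell}(b). For $|x|\le L_*$, let $s_n(x)$ be the value of $\E\,\cD(\widehat g)$ for $\varrho=\varrho^x$. Apply Proposition~\ref{prop:law} to $\cE=\{|\cD-s_n(x)|>1/n\}$, and use Lemma~\ref{lem:gauss}(b) and \eqref{eq:lorbounds}. A union bound over the $N$ eigenpairs shows that
\begin{equation}\label{eq:all}
|\cD(\psi_i)-s_n(x_i)|\le1/n\qquad\text{for all $i$ with }|x_i|\le L_*,
\end{equation}
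except on an event of probability at most $CN\exp(C2^{0.41n}-cn^{-4}2^{0.59n})\to0$.

For part (a), the value $L_*=L+1$ is admissible because $\varepsilon^2\sigma T=\lambda^2T/\sigma\to\infty$. By Propositions~\ref{prop:shell}(b) and~\ref{prop:gauss}, $s_n(x_n)\to D_f(x)$ whenever $x_n\to x$, also along subsequences. So $s_n\to D_f$ uniformly on $[-L_*,L_*]$. Together with \eqref{eq:all} and the continuity of $D_f$, this proves (a).

For part (b), take $L_*=\sqrt{3\ln n}$. Then $\varphi(L_*)=(2\pi)^{-1/2}n^{-3/2}$, so $L_*$ is admissible when $\lambda^2T\gg n^2$. Fix $L\ge1$ and split the spectrum into three parts.
\begin{itemize}
\item The empirical distribution of the $e_i$ converges to $\varphi$. By (a), the eigenvalues with $|e_i|\le L$ contribute $\int_{-L}^LD_f\,\varphi+o(1)$ to the average.
\item If $L<|e_i|\le L_*-2\varepsilon$, then $\cD(\psi_i)\le x_i^2+C\lesssim e_i^2$ by \eqref{eq:all}, Lemma~\ref{lem:gauss}(c) and \eqref{eq:lorbounds}. Lemma~\ref{lem:cumulant} gives $N^{-1}\sum_ie_i^4\lesssim1$, so these eigenvalues contribute $\cO(L^{-2})$.
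\item By Markov's inequality and Lemma~\ref{lem:cumulant}, the fraction of remaining eigenvalues is at most
\[
\ee^{-L_*(L_*-5\varepsilon)}\,\tau(\ee^{L_*K}+\ee^{-L_*K})=n^{-3/2+o(1)}.
\]
Since $\cD\le n$, they contribute $o(1)$.
\end{itemize}
Letting $L\to\infty$, we find the limit $\int D_f\,\varphi$. Each of the two terms multiplying $\delta_{f,1/2}$ in \eqref{eq:Df} has Gaussian average $1/\pi$, so this limit is \eqref{eq:avg}. \qed

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
Assumption~\ref{ass} holds by translation invariance, and it is unaffected by $o(n)$ impurities. In case (iii) it holds in probability, with a fixed $b$, by the law of large numbers. Claim (i) is the case $T=t_0$.

Suppose that $X\in\{A^\circ,B^\circ\}$ contains at least $k$ impurities. Since these are decoupled from all other sites,
\[
\|\tau_X\ee^{\ii tH_0}\|\le\prod_{j\in X\text{ impurity}}|\cos h_jt| .
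\]
The function $t\mapsto\E|\cos h_jt|$ is continuous, is smaller than one for $t>0$, and tends to $2/\pi$. So its supremum $q$ over $t\ge t_0$ is smaller than one. Take $T=n^3/\lambda^2$. By Markov's inequality, \eqref{eq:NR} fails with probability at most $2n^4Tq^k\le2(n/\lambda)^{12}q^k$. This tends to zero if $k\ge13\ln(n/\lambda)/|\ln q|$, which covers (ii). In case (iii), $k$ is at least a constant multiple of $n$ with probability tending to one, so the condition holds for small $c$.

Every subsequence thus has a further subsequence along which, on a common probability space, the hypotheses of Theorem~\ref{thm:eigen} hold almost surely. Applying the theorem conditionally on $H_0$ gives convergence in probability.
\end{proof}

\appendix
\section{Auxiliary results}\label{app}

\subsection{Local Hamiltonians}

\begin{lemma}[Cumulants]\label{lem:cumulant}
For $Y\in\{K,K_A,K_B\}$ and complex $|s|\le c\sqrt n$,
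\[
\tau(\ee^{\ii sY})=\exp\big(-\tau(Y^2)s^2/2+\cO(|s|^3/\sqrt n)\big).
\]
Here $\tau(K^2)=1$, $\tau(K_A^2)\to f$ and $\tau(K_B^2)\to1-f$.
\end{lemma}

\begin{proof}
For a Hamiltonian $H$ of range $r$ on a finite subset of $\Z^d$, with uniformly bounded terms, $\tau(\ee^{zH})$ has no zeros in a disc $|z|\le z_0$ independent of the volume \cite[Theorem~20]{HMS}. There its logarithm is analytic, with real part at most $z_0\|H\|\lesssim n$. By the Borel--Carath\'eodory inequality, the logarithm is $\cO(n)$ on $|z|\le z_0/2$. Cauchy's estimates then give $\ln\tau(\ee^{zH})=\tau(H^2)z^2/2+\cO(n|z|^3)$ on $|z|\le z_0/4$, for traceless $H$. Take $H=\sigma Y$ and $z=\ii s/\sigma$. The last claim follows from Assumption~\ref{ass} and the orthonormality of Pauli strings.
\end{proof}

\begin{lemma}[Short-time decay]\label{lem:short}
There is $t_0=t_0(d,r,b,f)>0$ such that, for large $n$,
\[
\|\tau_X\ee^{\ii tH_0}\|\le\ee^{-cnt^2}+Cn^{-10},\qquad |t|\le t_0,\quad X\in\{A^\circ,B^\circ\}.
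\]
\end{lemma}

\begin{proof}
Consider the strings $P$ for which the $r$-neighbourhood in $\Lambda$ of the support of $P$ lies in $X$. By Assumption~\ref{ass}, their squared coefficients sum to at least $fbn/2$. There are $\cO(n)$ strings in total, so at least $cn$ of these have $|a_P|\ge c$. Given $\ell\ge1$, greedily select $k\ge cn/\ell^d$ of them, say $P_1,\dots,P_k$ with $r$-neighbourhoods $I_j\subset X$, so that the $(\ell+1)r$-neighbourhoods $U_j$ of the $I_j$ are disjoint.

Let $Y_j$ be the sum of the terms of $H_0$ whose support meets $I_j$. Then $H'=H_0-\sum_jY_j$ acts trivially on $I=\bigcup_jI_j$. The unitary $V(t)=\ee^{\ii tH_0}\ee^{-\ii tH'}$ solves
\[
V'(t)=\ii V(t)\sum_jY_j(t),\qquad Y_j(t):=\ee^{\ii tH'}Y_j\ee^{-\ii tH'} .
\]
A $p$-fold nested commutator of local terms with $Y_j$ acts on $\cO(p+1)$ sites, so it fails to commute with only $\cO(p+1)$ terms. Hence $\|\mathrm{ad}_{H'}^pY_j\|\le C^{p+1}p!$. Truncate the Taylor series of $Y_j(t)$ after order $\ell$. The result is Hermitian and supported in $U_j$, and the error is $\cO((C|t|)^{\ell+1})$ when $C|t|\le1/\ee$. Let $V_j(t)$ be the unitary that it generates. By Duhamel's formula,
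\[
V(t)=\prod_jV_j(t)+\cO\big(n(C|t|)^{\ell+1}\big).
\]
The $V_j$ have disjoint supports, so
\[
\|\tau_X\ee^{\ii tH_0}\|\le\|\tau_IV(t)\|\le\prod_j\|\tau_{I_j}V_j(t)\|+\cO\big(n(C|t|)^{\ell+1}\big).
\]

Uniformly in $\ell$, we have $V_j=1+\ii tY_j+\cO(t^2)$. As $\tau_{I_j}$ is a conditional expectation,
\[
1-|\tau_{I_j}V_j|^2=\tau_{I_j}\big(|V_j-\tau_{I_j}V_j|^2\big)=t^2\,\tau_{I_j}\big((Y_j-\tau_{I_j}Y_j)^2\big)+\cO(|t|^3).
\]
Expand $Y_j=\sum_{P'}P'\otimes y_{P'}$ in Pauli strings $P'$ on $I_j$, with Hermitian $y_{P'}$. The coefficient of $t^2$ above is $\sum_{P'\ne1}y_{P'}^2$. No string of range $r$ other than $P_j$ restricts to $P_j$ on $I_j$, so $y_{P_j}$ is the scalar $a_{P_j}$. The coefficient is thus at least $a_{P_j}^2$, and $\|\tau_{I_j}V_j\|\le\ee^{-ct^2}$ for $|t|\le t_0$, if $t_0$ is small. Altogether,
\[
\|\tau_X\ee^{\ii tH_0}\|\le\exp(-cnt^2/\ell^d)+\cO\big(n(C|t|)^{\ell+1}\big).
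\]
For $|t|\le n^{-1/4}$, take $\ell=50$. For $n^{-1/4}<|t|\le t_0$, take $\ell=\lceil11\ln n\rceil$, which makes both terms $\cO(n^{-10})$.
\end{proof}

\subsection{Gaussian vectors}

\begin{lemma}\label{lem:gauss}
Let $\varrho$ be a density, use the notation \eqref{eq:g}, and assume $\kappa\le1/9$ and $N_A\le N_B$. With universal constants:
\begin{itemize}
\item[(a)] $\E\|g\|^2=1$, $\operatorname{Var}\|g\|^2\le\kappa$ and $\E\|g\|^{-16}\le C$.
\item[(b)] $\PP\big(|\cD(\widehat g)-\E\,\cD(\widehat g)|>1/n\big)\le C\exp(-c/(n^4\kappa))$.
\item[(c)] $\E Q=\varrho_A$ and $\E\|Q-\varrho_A\|_2^2=(N_A/N_B)\|\varrho_B\|_2^2$. Moreover,
\[
\E\,\cD(\widehat g)\le\ln\big(\|\varrho_A\|^2+\|\varrho_B\|^2\big)+C .
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) The eigenvalues $\kappa_j$ of $\varrho/N$ lie in $[0,\kappa]$ and sum to one. The variance is $\sum_j\kappa_j^2\le\kappa$. For $s\ge0$, concavity of the logarithm gives $\E\,\ee^{-s\|g\|^2}=\prod_j(1+s\kappa_j)^{-1}\le(1+s/9)^{-9}$. Integrating against $s^7/7!$ bounds $\E\|g\|^{-16}$.

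(b) We may assume $\kappa\le cn^{-4}$. On the unit sphere, $\cD$ is bounded by $n$ and is $Cn$-Lipschitz \cite[Lemma~III.2]{HLW}. So $\Theta(g)=\min(1,2\|g\|)\,\cD(\widehat g)$ is a $Cn\sqrt\kappa$-Lipschitz function of $\zeta$. Gaussian concentration gives
\[
\PP\big(|\Theta-\E\Theta|>1/(2n)\big)\le2\ee^{-c/(n^4\kappa)},\qquad\PP(\|g\|<1/2)\le\ee^{-c/\kappa}.
\]
Outside the second event $\Theta=\cD(\widehat g)$. The two means therefore differ by at most $n\ee^{-c/\kappa}\le1/(2n)$, and the claim follows.

(c) Wick's formula gives $\E Q=\varrho_A$ and $\E\,\tau(Q^2)=\|\varrho_A\|_2^2+(N_A/N_B)\|\varrho_B\|_2^2$. The von Neumann entropy dominates the second R\'enyi entropy, so $\cD(\widehat g)\le\ln\tau(Q^2)+\ln\|g\|^{-4}$. Jensen's inequality and (a) complete the proof.
\end{proof}

\end{document}
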